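\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\M{\mathbb{M}}
\def\LL{\mathbb{L}}
\def\Ri{\mathcal{R}}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\ep{\varepsilon}
\newcommand{\PL}{Phragm\'en-Lindel\"of}
\newcommand{\snq}{(snq$_\gamma$)}

\begin{document}

\title{A \PL\ theorem for remainders,\\ and sharp conditions for the propagation of asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a bounded holomorphic function in a sector have, in one direction, an asymptotic expansion controlled by a logarithmically convex sequence $\M$ whose quotients tend to infinity. With no further assumption on $\M$, we obtain an expansion in every other direction, with an explicit loss. For openings up to $2\pi$ this loss is optimal, and the class is preserved if and only if $\M$ has moderate growth. For such sequences the ray may be replaced by much smaller sets, even discrete ones, which we characterize in narrow sectors. This improves a theorem of J. Jim\'enez-Garrido, J. Sanz and G. Schindl for sequences admitting a nonzero proximate order. The main tool is a \PL\ theorem for truncated remainders, which makes Borel-Ritt theorems unnecessary.
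\end{abstract}

\section{Introduction}

A. Fruchard and C. Zhang~\cite{FZ} discovered that Poincar\'e and Gevrey asymptotic expansions of bounded holomorphic functions propagate from one ray to a whole sector. In 2017, J. Jim\'enez-Garrido, J. Sanz and G. Schindl extended the Gevrey statement as follows (the notation is explained in Section~\ref{secPrel}).

\begin{theo}[\cite{JSS}, Section 5]\label{theoJSS}
Let $\M$ be a logarithmically convex sequence, with quotients tending to infinity, which admits a nonzero proximate order. Let $f$ be holomorphic in a sectorial region $G$ and bounded in each proper subsector. If $\hat f$ is the $\M$-asymptotic expansion of $f$ in one direction of $G$, then $f\sim_\M\hat f$ in $G$.
\end{theo}

The proofs in~\cite{FZ,JSS}, like that of the version in several variables by A. Lastra, J. Mozo-Fern\'andez and J. Sanz~\cite{LMS}, have two steps. A Borel-Ritt theorem reduces the problem to flat functions, and flatness is then propagated by a \PL\ argument. Sequences admitting a nonzero proximate order form a proper subclass of the strongly regular ones. The latter could still be reached in this way, by combining V. Thilliez's extension theorem~\cite{Th} with the two-constants theorem. However, the first step is not available in general, since the Borel map is never surjective unless $\M$ is strongly non-quasianalytic~\cite{JSSinj}. The later weighted \PL\ theorem of L. Neyt, J. Toft and J. Vindas~\cite{NTV} carries growth bounds from the boundary of a sector to its interior, and does not deal with expansions. Theorem~\ref{theoJSS} is the most general propagation result for these classes that we know of.

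Our purpose is to find the right hypotheses on the sequence and on the set where the expansion is given. Let the opening be $\pi\ga$. We prove the following.
\begin{enumerate}[(1)]
\item For \emph{every} $\M$, an $\M$-expansion of a bounded function in a direction $\theta_0$ gives an $\M^{[\la(\theta)]}$-expansion in each direction $\theta$ (Theorem~\ref{theoMain}). Here $\la$ is the piecewise affine function equal to $1$ at $\theta_0$ and to $0$ on the sides of the sector, and $M^{[\la]}_p=(M_{p/\la})^\la$ when $p/\la$ is an integer.
\item In particular, Theorem~\ref{theoJSS} holds for all sequences of moderate growth. If $\ga\le2$ it holds for no other sequence, and for each of these one function shows that $\la(\theta)$ is optimal in all directions at once (Theorem~\ref{theoSharp} and Corollary~\ref{coroChar}). The bound $2$ cannot be increased.
\item Under moderate growth, the ray may be replaced by any set which is \emph{$\M$-thick}, a condition on its Chebyshev constants, and boundedness may be replaced by growth of minimal type (Theorem~\ref{theoThick}). If $\ga$ is less than Thilliez's index $\ga(\M)$, propagation from a set holds \emph{if and only if} $\M$ has moderate growth and the set is $\M$-thick (Theorem~\ref{theoSets}). For instance, if $\ga<\alpha$, Gevrey expansions of order $\alpha$ propagate from the points $n^{-s}$ exactly when $s\le\alpha$.
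\item The formula of Fruchard and Zhang for the type in each direction holds unchanged whenever the quotients of $\M$ are regularly varying of positive index (Theorem~\ref{theoType}). In~\cite{JSS} the type is estimated for flat functions, with some loss.
\end{enumerate}

The idea is to truncate the series near its least term, instead of summing it. The remainder is then only piecewise holomorphic, but its jumps are so small that it still obeys a maximum principle. We borrow the comparison functions used with this principle from~\cite[Lemma 2]{FZ} (see also~\cite[Section 5]{LMS}) and, in (4), from~\cite{JSS}. The use of moderate growth to absorb the exponent in a two-constants inequality is also known, see for example~\cite{ThPow}.

Section~\ref{secPrel} contains notation and elementary lemmas. The \PL\ theorem is proved in Section~\ref{secPL} and applied in Section~\ref{secDir}. Section~\ref{secOpt} deals with optimality, and Section~\ref{secSets} with general sets.

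\section{Preliminaries}\label{secPrel}

We mostly follow the notation of~\cite{JSS}. Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and let $\Ri$ be the Riemann surface of the logarithm; polynomials are evaluated on $\Ri$ through its projection to $\C$. Throughout, $\ga>0$ and
$$\beta:=\pi\ga/2,\qquad S_\ga:=\{z\in\Ri:|\arg z|<\beta\},\qquad S_\ga(r):=\{z\in S_\ga:|z|<r\}.$$
A \emph{sectorial region} $G_\ga$ is a domain in $S_\ga$ which contains some $S_{\ga'}(r)$ for each $\ga'<\ga$. We write $T\ll G_\ga$ if $T$ is a bounded sector whose closure in $\Ri$ lies in $G_\ga$. Other bisecting directions are obtained by rotation.

\subsection{Log-convex sequences and associated functions}

Let $\M=(M_p)_{p\in\N_0}$ be a sequence of positive numbers with $M_0=1$. Our only standing assumption is that
$$\textbf{the quotients $m_p:=M_{p+1}/M_p$ are nondecreasing and tend to infinity.}$$
For $t>0$ put $M(t):=\sup_p\log(t^p/M_p)$ and $\nu(t):=\#\{j\in\N_0:m_j\le t\}$. We use freely the standard relations
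\begin{gather*}
M(t)=\sum_{j\ge0}\log^+\frac t{m_j}=\log\frac{t^{\nu(t)}}{M_{\nu(t)}},\qquad M(m_p)=\log\frac{m_p^p}{M_p},\qquad M_p=\sup_{t>0}t^pe^{-M(t)},\\
\nu(t)\log s\le M(st)-M(t)\le\nu(st)\log s\quad(s\ge1),\qquad \log t=o(M(t))\quad(t\to\infty).
\end{gather*}

\begin{defi}
The sequence $\M$ has \emph{moderate growth}, (mg), if $M_{p+n}\le B^{p+n}M_pM_n$ for some $B$ and all $p,n\in\N_0$. It satisfies \snq\ if there is $D\ge1$ with
$$\sum_{j\ge p}m_j^{-1/\ga}\le D\,p\,m_p^{-1/\ga},\qquad p\in\N.$$
\end{defi}

The second condition is equivalent to $\ga<\ga(\M)$, see~\cite{JSSind}, but we will only use it in the form above.

\begin{lemma}\label{lemMG}
\begin{enumerate}[(i)]
\item $\M$ has (mg) if and only if for some, equivalently for every, $\kappa>1$ there is $H'\ge1$ such that $\kappa M(t)\le M(H't)+H'$ for all $t>0$.
\item In that case there is $H\ge1$ with $M(m_p)\le Hp$ and $m_{2p}\le Hm_p$ for all $p\in\N$.
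\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=2$, (i) is~\cite[Proposition 3.6]{Ko}, and iteration passes from any $\kappa>1$ to any other. For (ii), note that $m_p^p\le M_{2p}/M_p\le B^{2p}M_p$, and hence $m_{2p}\le B^2M_{2p}^{1/(2p)}\le B^3M_p^{1/p}\le B^3m_p$.
\end{proof}

For $0<\la\le1$ we define the sequence $\M^{[\la]}$ by
$$M_p^{[\la]}:=\sup_{t>0}t^pe^{-\la M(t)}.$$
Up to normalization, these sequences belong to the weight matrix attached to $M(t)$ in~\cite{RS}. They satisfy the standing assumption and decrease as $\la$ increases. Moreover, $M_p^{[1/k]}=M_{kp}^{1/k}$ for $k\in\N$.

\begin{lemma}\label{lemScale}
\begin{enumerate}[(i)]
\item If $\M$ has (mg), there is $C=C(\la)$ with $M_p^{[\la]}\le C^{p+1}M_p$ for all $p$.
\item For any $\M$, if $t$ is large and $p=\lfloor\la\nu(t)\rfloor$, then $M_p^{[\la]}t^{-p}\le te^{-\la M(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
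Lemma~\ref{lemMG} gives $\la M(t)\ge M(t/H')-H'$ for some $H'$, and (i) follows. In (ii), separating $s\le1$ from $s\ge1$ we get $\sup_ss^pe^{-\la M(s)}\le\max(1,M_{\nu(t)}^\la)=M_{\nu(t)}^\la$, while $t^{-p}\le t^{1-\la\nu(t)}$.
\end{proof}

\begin{exam}\label{examSeq}
The Gevrey sequence $(p!^\alpha)_p$, $\alpha>0$, has (mg), and satisfies \snq\ exactly for $\ga<\alpha$. The sequence with $m_p=\log(e+p)$ has (mg) but is not strongly regular. For $q>1$, the sequence $M_p=q^{p^2}$ satisfies \snq\ for every $\ga$, but not (mg). Here $M(t)=\log^2t/(4\log q)+O(1)$ for $t\ge1$, so $M_p^{[\la]}$ lies between two constant multiples of $q^{p^2/\la}$.
\end{exam}

\subsection{Asymptotic expansions and their truncation}

Given a function $f$ and a series $\hat f=\sum a_nz^n\in\C[[z]]$, we write $R_p(z):=f(z)-\sum_{n<p}a_nz^n$.

\begin{defi}
Let $E\subset\Ri$ \emph{accumulate at the vertex}, that is, $\inf_{z\in E}|z|=0$. We write $f\sim_\M\hat f$ \emph{on} $E$ if there are $C,A>0$ such that
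\begin{equation}\label{eqExp}
|R_p(z)|\le CA^pM_p|z|^p,\qquad z\in E,\ p\in\N_0.
\end{equation}
We write $f\sim_\M\hat f$ \emph{in direction} $\theta$ if this holds on some segment $\{\arg z=\theta,\ |z|\le r\}$, and $f\sim_\M\hat f$ \emph{in} $G_\ga$ if it holds on every $T\ll G_\ga$. The same notation is used for arbitrary positive sequences.
\end{defi}

Letting $z\to0$ in $E$, we see that \eqref{eqExp} determines $\hat f$ and implies
\begin{equation}\label{eqCoef}
|a_n|\le CA^nM_n,\qquad n\in\N_0.
\end{equation}
As in the classical summation to the least term, one well-chosen remainder controls all the others.

\begin{lemma}\label{lemTrunc}
Assume \eqref{eqCoef}. Let $A<A_1\le B$, $C_1:=C/(1-A/A_1)$, $z\in\Ri$, and $\ell:=\nu(t)$, where $1/(B|z|)\le t\le1/(A_1|z|)$. Then:
\begin{enumerate}[(i)]
\item $\sum_{n<\ell}|a_nz^n|\le C_1$.
\item If $0<\la\le1$ and $|R_\ell(z)|\le Ke^{-\la M(1/(B|z|))}$, then $|R_p(z)|\le(K+C_1)B^pM_p^{[\la]}|z|^p$ for all $p\in\N_0$.
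\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $M_nt^{-n}$ is nonincreasing for $n\le\ell$ and nondecreasing for $n\ge\ell$. So, for $n$ between $p$ and $\ell$,
$$|a_nz^n|\le CM_pt^{-p}(A|z|t)^n\le CM_p(B|z|)^p(A/A_1)^n.$$
With $p=0$ this gives (i). In general it gives $|R_p(z)-R_\ell(z)|\le C_1M_p(B|z|)^p$. Now (ii) follows from $M_p\le M_p^{[\la]}$ and $e^{-\la M(1/(B|z|))}\le M_p^{[\la]}(B|z|)^p$.
\end{proof}

\begin{rema}\label{remaLocal}
Only small values of $|z|$ matter. Indeed, if \eqref{eqCoef} holds and $f$ is bounded on a set where $|z|\ge r>0$, then \eqref{eqExp} holds there with any $B>A$ in place of $A$, and a new $C$. To see this, take $A_1=B$, $\la=1$ and $K=(\sup|f|+C_1)e^{M(1/(Br))}$ in the lemma.
\end{rema}

\section{Remainder estimate extension}\label{secPL}

The next result says that, down to the level $e^{-M(1/(B|z|))}$, the truncated remainder obeys the same \PL\ principle as a holomorphic function. It is essential that the constant $K$ does not depend on $u$.

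\begin{theo}[\PL\ theorem for remainders]\label{theoPL}
Let $f$ be bounded and continuous on $\Sigma=\{z\in\Ri:\theta_0\le\arg z<\theta_1,\ |z|\le r\}$ and holomorphic in its interior, and suppose \eqref{eqExp} holds on the side $\arg z=\theta_0$. Given $B>A$, put
$$\eta:=(B/A)^{1/3},\qquad A_1:=\eta^2A,\qquad \ell(z):=\nu\big(1/(A_1|z|)\big).$$
There exists $K>0$ such that
$$|R_{\ell(z)}(z)|\le Ke^{-u(z)},\qquad z\in\Sigma,$$
for every real function $u$, continuous on $\overline\Sigma\subset\Ri$ and subharmonic in the interior, which satisfies:
\begin{enumerate}[(a)]
\item $u(z)\le M(1/(B|z|))$ on $\Sigma$;
\item $u(z)\le0$ for $\arg z=\theta_1$;
\item $u(z)\le c|z|^{-\kappa}$ on $\Sigma$ for some $c>0$ and $0<\kappa<\pi/(\theta_1-\theta_0)$.
\end{enumerate}
\end{theo}

\begin{proof}
It is enough to treat functions $u$ which are bounded above. Indeed, let $\kappa<\kappa'<\pi/(\theta_1-\theta_0)$ and $d=(\theta_0+\theta_1)/2$. For $\ep>0$, the function $u(z)-\ep|z|^{-\kappa'}\cos(\kappa'(\arg z-d))$ is bounded above and satisfies the same hypotheses, and we may let $\ep\to0$ at the end.

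Put $W(z):=|R_{\ell(z)}(z)|e^{u(z)}$ and
$$C_2:=\frac{C\eta}{\eta-1},\qquad K_1:=\big(\sup_\Sigma|f|+C_2\big)e^{M(\eta/(Br))}.$$
By Lemma~\ref{lemTrunc}(i), $|R_{\ell(z)}(z)|\le\sup|f|+C_2$. Hence $s:=\sup_\Sigma W$ is finite, $W\le K_1$ for $|z|\ge r/\eta$ by (a), and $\limsup W\le K_1$ at the points of the side $\arg z=\theta_1$ by (b). On the side $\arg z=\theta_0$, \eqref{eqExp} gives
$$|R_{\ell(z)}(z)|\le CM_{\ell(z)}(A_1|z|)^{\ell(z)}=Ce^{-M(1/(A_1|z|))},$$
so $W\le C\le K_1$ there. If $s\le K_1$ we are done, so assume $s>K_1$.

Fix an interior point $z_0$ with $|z_0|<r/\eta$, and let $Q:=\{z\in\Sigma:|z_0|/\eta\le|z|\le\eta|z_0|\}$. Take $z\in Q$. If the term $a_nz^n$ occurs in exactly one of $R_{\ell(z)}(z)$ and $R_{\ell(z_0)}(z)$, then $m_n$ lies between $1/(A_1|z|)$ and $1/(A_1|z_0|)$. Therefore
$$\frac1{B|z|}\le m_n\le\frac1{\eta A|z|},$$
and by \eqref{eqCoef} and (a),
$$|a_nz^n|\le C\eta^{-n}M_nm_n^{-n}=C\eta^{-n}e^{-M(m_n)}\le C\eta^{-n}e^{-u(z)}.$$
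Summing over $n$, we see that $W_0(z):=|R_{\ell(z_0)}(z)|e^{u(z)}$ satisfies $|W_0-W|\le C_2$ on $Q$.

The function $W_0$ is subharmonic in the interior of $Q$. It is bounded by $s+C_2$, and its upper limits on the two radial sides are at most $K_1+C_2$. In the variable $\log z$, $Q$ is a rectangle of fixed size, and $z_0$ lies on the segment joining the midpoints of these two sides. On that segment the harmonic measure of the union of the two sides is continuous and positive, and tends to $1$ at both ends. So it is at least some $\omega>0$ depending only on $\eta$ and $\theta_1-\theta_0$. The maximum principle yields
$$W(z_0)=W_0(z_0)\le C_2+\omega K_1+(1-\omega)s.$$
At the remaining points of $\Sigma$ we have $W\le K_1$, so the same bound holds. Taking the supremum, we obtain $s\le K:=K_1+C_2/\omega$.
\end{proof}

\section{Extension of asymptotics from a direction}\label{secDir}

Given $\theta_0\in(-\beta,\beta)$, we put
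$$\la(\theta):=\frac{\beta-\theta}{\beta-\theta_0}\quad\text{if }\theta_0\le\theta<\beta,\qquad
\la(\theta):=\frac{\beta+\theta}{\beta+\theta_0}\quad\text{if }-\beta<\theta\le\theta_0.$$

\begin{theo}\label{theoMain}
Let $\M$ and $\ga>0$ be arbitrary. Suppose $f$ is holomorphic and bounded in $S_\ga(r)$ and satisfies \eqref{eqExp} on a segment in direction $\theta_0$. Then for every $B>A$ there is $K>0$ such that
$$|R_p(z)|\le KB^pM_p^{[\la(\arg z)]}|z|^p,\qquad z\in S_\ga(r),\ p\in\N_0.$$
\end{theo}

\begin{proof}
By symmetry and Remark~\ref{remaLocal}, we only need to consider $\arg z\ge\theta_0$ and small $|z|$. We apply Theorem~\ref{theoPL} with $\theta_1=\beta$ to the functions
$$u_n(z):=-\frac{\beta-\arg z}{\beta-\theta_0}\,\log\big(M_nB^n|z|^n\big),\qquad n\in\N_0.$$
Each is the product of an affine function of $\arg z$ and an affine function of $\log|z|$, and so is harmonic. Conditions (b) and (c) are clear, and (a) holds because $\sup_nu_n(z)=\la(\arg z)M(1/(B|z|))$. Since $K$ does not depend on $n$,
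$$|R_{\ell(z)}(z)|\le Ke^{-\la(\arg z)M(1/(B|z|))}.$$
Lemma~\ref{lemTrunc}(ii) completes the proof.
\end{proof}

\begin{coro}\label{coroMG}
Let $f$ be holomorphic in $G_\ga$ and bounded in every $T\ll G_\ga$, with $f\sim_\M\hat f$ in some direction of $G_\ga$. Then for every $T\ll G_\ga$ there is $k\in\N$ such that $f\sim_{\M^{[1/k]}}\hat f$ on $T$. If $\M$ has (mg), then $f\sim_\M\hat f$ in $G_\ga$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{theoMain} in a sector $S_{\ga'}(r)\ll G_\ga$ whose directions include the given one and those of $\overline T$. Then use Remark~\ref{remaLocal} and Lemma~\ref{lemScale}(i).
\end{proof}

Another choice of $u$ extends~\cite[Theorem 11]{FZ} beyond the Gevrey case. Let the \emph{type} $\tau(\theta)$ be the supremum of the numbers $1/A$ for which \eqref{eqExp} holds on a segment in direction $\theta$.

\begin{theo}\label{theoType}
In the situation of Theorem~\ref{theoMain}, suppose $(m_p)_p$ is regularly varying of index $1/k>0$, that is, $m_{\lfloor sp\rfloor}/m_p\to s^{1/k}$ for all $s>0$. Put $\beta':=\max(\theta_0,\beta-\frac\pi{2k})$. Then $\tau(\theta)\ge\tau(\theta_0)$ for $\theta_0\le\theta\le\beta'$, and
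$$\tau(\theta)\ge\tau(\theta_0)\Big(\frac{\sin(k(\beta-\theta))}{\sin(k(\beta-\beta'))}\Big)^{1/k},\qquad\beta'\le\theta<\beta.$$
The symmetric statement holds for $\theta\le\theta_0$.
\end{theo}

\begin{proof}
By~\cite[Theorem 3.6]{JSSlog}, $\log M(t)/\log t$ is a proximate order with limit $k$. By~\cite[Theorem 2.4]{Ma}, there is then a function $V$, holomorphic in $S_{3/k}$, such that $V(tw)/M(t)\to w^k$ as $t\to\infty$, locally uniformly in $w$. (Both results are recalled in~\cite[Section 2.3]{JSS}.) In particular, $M(st)/M(t)\to s^k$, and $M(t)=O(t^\kappa)$ for every $\kappa>k$.

Let $\theta_0<\theta<\theta_1\le\beta$ with $\theta_1-\theta_0<\pi/k$. We claim that
\begin{equation}\label{eqStep}
\tau(\theta)\ge\tau(\theta_0)h^{1/k},\qquad h:=\frac{\sin(k(\theta_1-\theta))}{\max_{\theta_0\le x\le\theta_1}\sin(k(\theta_1-x))}.
\end{equation}
Fix $0<\mu<h$ and $B>A>1/\tau(\theta_0)$. Choose $\sigma<\theta_1$ close to $\theta_1$ and $c>0$ so that $g(x):=c\sin(k(\sigma-x))$ satisfies $g<1$ on $[\theta_0,\theta_1]$, $g(\theta_1)<0$ and $g(\theta)>\mu$. Uniformly in $\theta_0\le\arg z\le\theta_1$,
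$$u(z):=c\operatorname{Im}V\big(e^{i\sigma}/(Bz)\big)=\big(g(\arg z)+o(1)\big)M(1/(B|z|)),\qquad z\to0.$$
So the harmonic function $u$ satisfies (a)--(c) if the radius of $\Sigma$ is small. By Theorem~\ref{theoPL} and Lemma~\ref{lemTrunc}, $|R_p(z)|\le KB^pM_p^{[\mu]}|z|^p$ for small $z$ in direction $\theta$. For $0<s<\mu^{1/k}$ the function $M(st)-\mu M(t)$ is bounded above, so $M_p^{[\mu]}=O(s^{-p}M_p)$. Hence $\tau(\theta)\ge s/B$, which proves \eqref{eqStep}.

If $\theta\le\beta-\frac\pi{2k}$ and $\theta-\theta_0<\frac\pi{2k}$, the choice $\theta_1=\theta+\frac\pi{2k}$ gives $h=1$. Finitely many such steps prove the first assertion. For the second, use \eqref{eqStep} with $\beta'$ in place of $\theta_0$ and $\theta_1=\beta$.
\end{proof}

\section{Optimality results}\label{secOpt}

Let $E\subset S_\ga$ accumulate at the vertex. We denote by $X_E$ the space of holomorphic functions $f$ in $S_\ga$ for which there is a series $\hat f$ with
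$$\|f\|:=\sup_{S_\ga}|f|+\sup_{z\in E,\ p\in\N_0}\frac{|R_p(z)|}{M_p|z|^p}<\infty.$$
By \eqref{eqCoef}, the coefficients of $\hat f$ depend continuously on $f$, and it follows that $X_E$ is a Banach space.

\begin{lemma}\label{lemBaire}
Let $|\theta|<\beta$ and let $\LL=(L_p)_p$ be a positive sequence. If the set of $f\in X_E$ with $f\sim_\LL\hat f$ in direction $\theta$ is not meagre, there is $N\ge1$ such that
\begin{equation}\label{eqUnif}
|R_p(z)|\le\|f\|N^{p+1}L_p|z|^p,\qquad f\in X_E,\ p\in\N_0,\ \arg z=\theta,\ |z|\le1/N.
\end{equation}
\end{lemma}

\begin{proof}
The set is the union over $n\in\N$ of the closed, convex and symmetric sets defined by $|R_p(z)|\le n^{p+1}L_p|z|^p$ for all $p$, $\arg z=\theta$ and $|z|\le1/n$. One of them has an interior point, and so contains a ball centered at $0$.
\end{proof}

We test \eqref{eqUnif} on two families of functions. The first consists of functions holomorphic at the origin, and needs no assumption on $\M$.

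\begin{lemma}\label{lemPlane}
Let $\ga\le2$, $\theta_0<\theta<\beta$ and $\la(\theta)<\mu\le1$, and let $E$ be a segment in direction $\theta_0$. If \eqref{eqUnif} holds with $\LL=\M^{[\mu]}$, then $\M$ has (mg).
\end{lemma}

\begin{proof}
We regard $S_\ga$ as a subset of $\C$. Choose $0<a<\beta-\theta_0$ and $b>\beta-\theta$ with $b/a<\mu$. For $k\in\N$ define in $\C\setminus(-\infty,-1]$, with principal branches,
$$\chi(w):=\frac{\sqrt{1+w}-1}{\sqrt{1+w}+1},\qquad\phi(w):=e^{-\beta-i\log(1+w)}\chi(w)^k.$$
Then $|\chi|<1$, $\phi(0)=0$ and $|\phi(w)|=e^{\arg(1+w)-\beta}|\chi(w)|^k$. In particular $|\phi|\le1$ in $S_\ga$.

Let $U$ be the closed $\rho$-neighborhood of the half-line $[0,\infty)e^{i\theta_0}$, with $\rho>0$ so small that $U$ misses $(-\infty,-1]$. Outside a compact subset of $U$ we have $\arg(1+w)-\beta\le-a$, and on that subset $\max|\chi|<1$. So we may fix $k$ such that $|\phi|\le e^{-a}$ on $U$. Since $|\phi(se^{i\theta})|\to e^{\theta-\beta}$ as $s\to\infty$, we may then fix $s>0$ with $|\phi(se^{i\theta})|\ge e^{-b}$.

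For large $t$ let $n:=\lceil M(t)/a\rceil$ and $f_t(z):=\phi(\rho tz)^n$. Within distance $1/t$ of the half-line we have $|f_t|\le e^{-M(t)}$. By Cauchy's estimates, $|f_t^{(p)}|\le p!\,t^pe^{-M(t)}\le p!M_p$ on the half-line. Taylor's formula shows that $\|f_t\|\le2$, where $\hat f_t$ is the Taylor series at $0$. Moreover, $R_p=f_t$ for $p\le n$.

Enlarging $N$, we assume that $\Lambda:=Ns/\rho\ge e^a$. At $z=se^{i\theta}/(\rho t)$, \eqref{eqUnif} gives
$$e^{-bn}\le2NM_p^{[\mu]}(t/\Lambda)^{-p},\qquad p\le n.$$
Since $\nu(t/\Lambda)\le M(t)/\log\Lambda\le n$, we may take $p=\lfloor\mu\nu(t/\Lambda)\rfloor$. By Lemma~\ref{lemScale}(ii),
$$\mu M(t/\Lambda)\le\frac baM(t)+b+\log(2Nt/\Lambda)$$
for all large $t$. As $b/a<\mu$ and $\log t=o(M(t/\Lambda))$, Lemma~\ref{lemMG}(i) yields (mg).
\end{proof}

The second family consists of flat functions, built in the classical way as infinite products. For $t>0$ and $z\in S_\ga$ put $\psi_t(z):=(1+(tz)^{-1/\ga})^{-\ga}$. Since $(tz)^{-1/\ga}$ has positive real part,
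\begin{equation}\label{eqPsi}
\exp\big(-\ga(t|z|)^{-1/\ga}\big)\le|\psi_t(z)|\le\min(1,t|z|).
\end{equation}

\begin{lemma}\label{lemFlat}
Assume \snq. Let $-\beta<\theta_0<\theta<\beta$ and $E\subset\{\arg z\le\theta_0\}$, and suppose \eqref{eqUnif} holds. Then $M_p^{[\la(\theta)]}\le C^{p+1}L_p$ for some $C$ and all $p$. If $\LL=\M^{[\mu]}$ with $\la(\theta)<\mu\le1$, then $\M$ has (mg).
\end{lemma}

\begin{proof}
Write $\la=\la(\theta)$. For $t\ge m_0$ let
$$f_t(z):=\exp\Big(-M(t)\frac{\beta+i\log z}{\beta-\theta_0}\Big)\prod_{j\ge0}\psi_{\max(t,m_j)}(z).$$
The product converges locally uniformly by \snq, and $|f_t|\le1$ in $S_\ga$. For $\arg z\le\theta_0$ the exponential has modulus at most $e^{-M(t)}=\prod_{m_j\le t}(m_j/t)$, so \eqref{eqPsi} gives
$$|f_t(z)|\le\prod_{j\ge0}\min(1,m_j|z|)=e^{-M(1/|z|)}.$$
Thus $\|f_t\|\le2$, with null series. On the other hand, by \eqref{eqPsi} and \snq,
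$$-\log|f_t(e^{i\theta}/t)|\le\la M(t)+\ga\nu(t)+\ga\sum_{j\ge\nu(t)}(t/m_j)^{1/\ga}\le\la M(t)+\ga(1+D)\nu(t)\le\la M(\Lambda t),$$
where $\log\Lambda=\ga(1+D)/\la$. Hence \eqref{eqUnif} implies
$$e^{-\la M(\Lambda t)}\le2N^{p+1}L_pt^{-p},\qquad p\in\N_0,\ t\ge t_0:=\max(N,m_0).$$
The first assertion follows, since $M_p^{[\la]}\le e^{M(\Lambda t_0)}\sup_{t\ge t_0}(\Lambda t)^pe^{-\la M(\Lambda t)}$. If $\LL=\M^{[\mu]}$, Lemma~\ref{lemScale}(ii) gives $\mu M(t/N)\le\la M(\Lambda t)+\log(2t)$ for large $t$, and (mg) follows as before.
\end{proof}

\begin{theo}\label{theoSharp}
Suppose $\M$ does not have (mg), and that either $\ga\le2$ or \snq\ holds. For every $\theta_0\in(-\beta,\beta)$ there is a bounded holomorphic function $f$ in $S_\ga$, with $f\sim_\M\hat f$ in direction $\theta_0$, such that for all $\theta\in(-\beta,\beta)$ and $\mu\in(0,1]$,
$$f\text{ has an $\M^{[\mu]}$-asymptotic expansion in direction }\theta\iff\mu\le\la(\theta).$$
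\end{theo}

\begin{proof}
Let $E$ be a segment in direction $\theta_0$. For every $f\in X_E$, Theorem~\ref{theoMain} gives the implication from right to left, and shows that $\hat f$ is the only possible expansion in any direction. By the three lemmas, symmetry and Baire's theorem, there is $f\in X_E$ for which the converse holds whenever $\theta$ and $\mu$ are rational.

Suppose $f\sim_\LL\hat f$ in some direction $\theta$, where $\LL=\M^{[\mu]}$ and $\mu>\la(\theta)$. Choose a rational $\mu'\in(\la(\theta),\mu)$, and $\la'<1$ with $\la'\mu>\mu'$. Theorem~\ref{theoMain}, applied to $\LL$ and the direction $\theta$, gives an $\LL^{[\la']}$-expansion in all directions near $\theta$. By Lemma~\ref{lemScale}(ii), the function associated with $\LL$ satisfies $L(t)\ge\mu M(t)-\log t$ for large $t$. So $\mu'M(t)-\la'L(t)$ is bounded above, and $L_p^{[\la']}=O(M_p^{[\mu']})$. Any rational $\theta'$ close to $\theta$ has $\la(\theta')<\mu'$, and contradicts the choice of $f$.
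\end{proof}

Together with Corollary~\ref{coroMG}, the case $\mu=1$ gives the following characterization.

\begin{coro}\label{coroChar}
Suppose that $\ga\le2$ or that \snq\ holds, and let $\theta_0$ be a direction in $G_\ga$. The following are equivalent:
\begin{enumerate}[(i)]
\item If $f$ is holomorphic in $G_\ga$, bounded in every $T\ll G_\ga$, and $f\sim_\M\hat f$ in direction $\theta_0$, then $f\sim_\M\hat f$ in $G_\ga$.
\item $\M$ has moderate growth.
\end{enumerate}
\end{coro}

\begin{rema}
Under \snq, Lemmas~\ref{lemBaire} and~\ref{lemFlat} say more: up to geometric factors, $\M^{[\la(\theta)]}$ is the smallest of \emph{all} the sequences that could appear in Theorem~\ref{theoMain} in a direction $\theta\ne\theta_0$. For example, in a sector of any opening, $q^{p^2}$ turns into $q^{p^2/\la(\theta)}$, and in general into nothing better.
\end{rema}

\begin{exam}
For $\ga>2$, (i) may hold without (mg). Let the quotients take each value $j!$, $j\in\N$, exactly $2^{j!}$ times. Then $m_{p+1}/m_p$ is unbounded, so (mg) fails. Given $f$ as in (i), Corollary~\ref{coroMG} shows that $g(z):=f(ze^{i\pi})-f(ze^{-i\pi})$ satisfies $g\sim_\LL0$ on some $S_\de(r)$, with $\LL=\M^{[1/k]}$ for some $k$. The quotients of $\LL$ satisfy $l_p\le m_{k(p+1)}$, so $\sum_pl_p^{-1/\de}=\infty$. By Mandelbrojt's form of Watson's lemma (see~\cite[Section 2.2]{JSS}), this divergence forces $g=0$. Thus $f$ is single-valued and bounded near $0$, hence holomorphic at $0$, and (i) holds.
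\end{exam}

\section{Extension of asymptotics from a set}\label{secSets}

Estimating a holomorphic function from its values on a sequence of points is a classical subject, see~\cite[Chapter 10]{Bo}. For our problem the relevant condition is the following one.

\begin{defi}
A set $E\subset\Ri$ accumulating at the vertex is \emph{$\M$-thick} if there is $c>0$ such that, for all large $p$ and all monic polynomials $P$ of degree $p$,
$$\sup\{|P(z)|:z\in E,\ |z|\le1/m_p\}\ge(c/m_p)^p.$$
\end{defi}

Equivalently, $\sup_{E_p}|P|\ge c^p$ for all such $P$, where $E_p:=\{m_pz:z\in E,\ |z|\le1/m_p\}$.

\begin{exam}\label{examThick}
Since $|z-\zeta|\ge\big||z|-|\zeta|\big|$, a set is $\M$-thick whenever the set of its moduli is.

(i) By Chebyshev's theorem, a monic polynomial of degree $p$ has modulus at least $(d/4)^p$ somewhere on any closed interval of length $d$. So every curve tending to the vertex is $\M$-thick for all $\M$.

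(ii) Let $M_p=p!^\alpha$ and $E=\{z_n:n\in\N\}$ with $|z_n|=n^{-s}$, $s>0$. Then $E$ is $\M$-thick if and only if $s\le\alpha$. Indeed, $\prod_{n\le p}|z-z_n|\le2^pp!^{-s}$ on $E$, which rules out $s>\alpha$. If $s\le\alpha$, let $n_p:=\lceil(p+1)^{\alpha/s}\rceil>p$. The numbers $x_j:=(n_p+j\lfloor n_p/p\rfloor)^{-s}$, $0\le j\le p$, are at most $1/m_p$, and their gaps are at least $d:=c/(pm_p)$ for some $c=c(s)>0$. For $P$ monic of degree $p$, Lagrange's formula gives
$$1\le\sum_{j=0}^p\frac{|P(x_j)|}{j!(p-j)!\,d^p}\le\frac{2^p}{p!\,d^p}\max_j|P(x_j)|,$$
so $\max_j|P(x_j)|\ge(c/(2em_p))^p$.
\end{exam}

A thick set may have zero harmonic measure, but a substitute for the two-constants theorem is available.

\begin{lemma}\label{lemTwo}
Let $0<\theta_1<\theta_2$, and let $E\subset\{|\arg z|\le\theta_1\}$ be $\M$-thick. For $0<\de<1$ put
$$Q:=\{w\in\Ri:\de\le|w|\le1,\ |\arg w|\le\theta_1\},\quad\Omega:=\{w\in\Ri:\de/2<|w|<2,\ |\arg w|<\theta_2\}.$$
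If $\de$ is small enough, there is $\sigma\in(0,1)$ such that, for all large $p$ and all holomorphic $g$ with $|g|\le1$ in $\Omega$,
$$\max_Q|g|\le\max\Big(e^{-p},\ \sup_{E_p\cap Q}|g|\Big)^\sigma.$$
\end{lemma}

\begin{proof}
Fix $c\in(0,1)$ such that, for large $p$, each monic polynomial of degree $p$ has modulus at least $c^p$ at some point of $E_p$. Let $\de\le c^2/3$. We first show that if $P$ is monic of degree $n\le p/2$, with zeros in $|w|\le2$, then
\begin{equation}\label{eqLowDeg}
\sup_{E_p\cap Q}|P|\ge c^{4n}.
\end{equation}
For $n\ge1$ put $k:=\lfloor p/(2n)\rfloor\ge p/(4n)$. There is $w\in E_p$ with
$$c^p\le|w|^{p-kn}|P(w)|^k\le(3|w|)^{p/2}.$$
Hence $|w|\ge\de$ and $|P(w)|\ge c^{p/k}\ge c^{4n}$. In particular $E_p\cap Q$ is not empty, which settles the case $n=0$.

Next we use a standard minimum modulus argument. Let $\max_Q|g|=e^{-x}>0$ be attained at $w_0$. Take a conformal map $\varphi$ of $\Omega$ onto the unit disc, and $\rho<\rho_1<1$ with $|\varphi|\le\rho$ on $Q$. Let $w_1,\dots,w_n$ be the zeros of $g$ in $\{|\varphi|\le\rho_1\}$, counted with multiplicity, and write
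$$g=g_1\prod_{j=1}^nb_j,\qquad b_j:=\frac{\varphi-\varphi(w_j)}{1-\overline{\varphi(w_j)}\varphi}.$$
Then $|g_1|\le1$ in $\Omega$ and $|g_1(w_0)|\ge e^{-x}$. Below, $c_1,c_2,c_3$ are positive constants depending only on $\varphi,\rho,\rho_1$. Since $|b_j(w_0)|\le(\rho+\rho_1)/(1+\rho\rho_1)<1$, we have $n\le c_1x$. Harnack's inequality for $-\log|g_1|$ in $\{|\varphi|<\rho_1\}$ gives $|g_1|\ge e^{-c_2x}$ on $Q$. Finally, $\varphi^{-1}$ followed by the projection to $\C$ is Lipschitz on the closed disc of radius $\rho_1$. So $|b_j(w)|\ge c_3|w-w_j|$ on $Q$, the difference being taken between projections. With $P(w):=\prod_j(w-w_j)$, we obtain $\Lambda\ge1$, independent of $g$ and $p$, such that
$$n\le\Lambda x,\qquad|g|\ge e^{-\Lambda x}|P|\quad\text{on }Q.$$
If $\Lambda x>p/2$, then $e^{-x}\le e^{-p/(2\Lambda)}$. Otherwise, \eqref{eqLowDeg} gives $\sup_{E_p\cap Q}|g|\ge(c^4/e)^{\Lambda x}$. In both cases the conclusion holds with $1/\sigma=\Lambda(2+4\log(1/c))$.
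\end{proof}

We say that $f$ has \emph{minimal $\M$-growth} in $G_\ga$ if for every $T\ll G_\ga$ and every $\ep>0$ the function $|f(z)|e^{-M(\ep/|z|)}$ is bounded in $T$. This is weaker than boundedness in proper subsectors.

\begin{theo}\label{theoThick}
Let $\M$ have (mg), let $\ga>0$ be arbitrary, and let $E$ be an $\M$-thick subset of some $T_0\ll G_\ga$. If $f$ is holomorphic and of minimal $\M$-growth in $G_\ga$, and $f\sim_\M\hat f$ on $E$, then $f\sim_\M\hat f$ in $G_\ga$.
\end{theo}

\begin{proof}
Assume \eqref{eqExp} with $A\ge1$, and let $H$ be as in Lemma~\ref{lemMG}. Given $T\ll G_\ga$, choose $\theta_1<\theta_2<\beta$ with $|\arg z|\le\theta_1$ on $T\cup E$. Take $\de\le1/H$ and $\sigma$ as in Lemma~\ref{lemTwo}. Put $\la:=\sigma/(2H)$, choose $H'$ such that $M(t/H')\le\la M(t)+H'$ for all $t$, and let $\ep:=\de/(8AH')$.

For large $p$ put $t:=m_p/(4A)$ and $\ell:=\nu(t)$. The points $z$ with $m_pz\in\Omega$ lie in a fixed proper subsector, and satisfy $\ep/|z|\le t/H'$ and $t\le1/(2A|z|)$. By the growth condition and Lemma~\ref{lemTrunc}(i), there is $K\ge C$, independent of $p$, such that
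$$g(w):=K^{-1}e^{-\la M(t)}R_\ell(w/m_p)$$
satisfies $|g|\le1$ in $\Omega$. On $E_p\cap Q$, \eqref{eqExp} gives $|g|\le M_\ell t^{-\ell}=e^{-M(t)}$. Also, $M(t)\le M(m_p)\le Hp$. Therefore Lemma~\ref{lemTwo} yields $|g|\le e^{-\sigma M(t)/H}=e^{-2\la M(t)}$ on $Q$, that is,
$$|R_\ell(z)|\le Ke^{-\la M(t)},\qquad\de/m_p\le|z|\le1/m_p,\quad|\arg z|\le\theta_1.$$
For these $z$, Lemma~\ref{lemTrunc}(ii) applies with $A_1=4A$ and $B=4A/\de$, and gives
$$|R_n(z)|\le(K+2C)B^nM_n^{[\la]}|z|^n,\qquad n\in\N_0.$$
Since $m_{p+1}\le Hm_p\le m_p/\de$, the intervals $[\de/m_p,1/m_p]$ cover all small values of $|z|$. We conclude by Lemma~\ref{lemScale}(i) and Remark~\ref{remaLocal}.
\end{proof}

\begin{rema}
A single value of $\ep$ in the growth condition is not enough, however small it is. For $M_p=p!$, let $0<c<\ep$ and $\max(0,\frac\pi2-\beta)<\sigma<\frac\pi2$. The function $\exp(-ce^{i\sigma}/z)$ is $O(e^{M(\ep/|z|)})$ and has null $\M$-expansion in direction $0$, but it is unbounded in some directions of $S_\ga$.
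\end{rema}

Our last result shows that, in narrow regions, the hypotheses on $\M$ and $E$ are both necessary.

\begin{theo}\label{theoSets}
Assume \snq, and let $E\subset T_0\ll G_\ga$ accumulate at the vertex. The following are equivalent:
\begin{enumerate}[(i)]
\item For holomorphic $f$ of minimal $\M$-growth in $G_\ga$, $f\sim_\M\hat f$ on $E$ implies $f\sim_\M\hat f$ in $G_\ga$.
\item The same implication holds for bounded holomorphic $f$ in $G_\ga$.
\item $\M$ has moderate growth and $E$ is $\M$-thick.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem~\ref{theoThick}, only (ii)$\Rightarrow$(iii) needs a proof. By (ii) and Lemma~\ref{lemBaire}, \eqref{eqUnif} holds with $\LL=\M$ in each direction. Choosing $\theta_0<\beta$ with $E\subset\{\arg z\le\theta_0\}$, we obtain (mg) from Lemma~\ref{lemFlat} with $\mu=1$. Let $H$ be as in Lemma~\ref{lemMG}, and let $N$ be the constant in \eqref{eqUnif} for $\theta=0$.

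We need three estimates, valid for $\ell\in\N$. First, \snq\ gives $\nu(em_\ell)-\ell\le De^{1/\ga}\ell$, whence
\begin{equation}\label{eqA}
M(em_\ell)\le M(m_\ell)+\nu(em_\ell)\le H_1\ell,\qquad H_1:=H+1+De^{1/\ga}.
\end{equation}
Second, for $s_\ell:=\sum_{j\ge\ell}m_j^{-1/\ga}$, \snq\ reads $s_\ell\le D\ell(s_\ell-s_{\ell+1})$. So $s_{\ell+1}\le e^{-1/(D\ell)}s_\ell$, and
\begin{equation}\label{eqB}
s_{kp}\le k^{-1/D}s_p\le Dk^{-1/D}p\,m_p^{-1/\ga},\qquad k,p\in\N.
\end{equation}
Third, fix an integer $h\ge2H+2$ and put $\Phi_\ell:=\prod_{j\ge\ell}\psi_{m_j}^h$. For $t\ge em_{2\ell}$,
$$\sum_{j<\ell}\log\frac t{m_j}\le M(m_{2\ell})+\ell\log\frac t{m_{2\ell}}\le(2H+1)\ell\log\frac t{m_{2\ell}}\le(2H+1)\sum_{j\ge\ell}\log^+\frac t{m_j}.$$
Thus $M(t)\le h\sum_{j\ge\ell}\log^+(t/m_j)$, and \eqref{eqPsi} gives
\begin{equation}\label{eqC}
|\Phi_\ell(z)|\le e^{-M(1/|z|)},\qquad z\in S_\ga,\ |z|\le1/(em_{2\ell}).
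\end{equation}

Now put $c_0:=2^{-4-\ga}e^{-H-1}$ and $\sigma:=c_0/(2N^2H^2)$, and fix $k\in\N$ with $h\ga D(2/\sigma)^{1/\ga}k^{-1/D}\le1$. Suppose $E$ is not $\M$-thick. Then for arbitrarily large $p$ there is a monic polynomial $P$ of degree $p$ with $|P|\le e^{-2kH_1p}$ on $E_p$. Replacing each zero by the nearest point of the closed unit disc does not increase $|P|$ in that disc, so we may assume that $|P(w)|\le2^p\max(1,|w|)^p$ for all $w$. Consider
$$f(z):=\frac{P(m_pz)}{(2e^H)^p\,\big(1+(m_pz)^{1/\ga}\big)^{\ga p}}\,\Phi_{kp}(z),\qquad z\in S_\ga.$$
Since $|1+w^{1/\ga}|^\ga\ge\max(1,|w|)$ in $S_\ga$, we have $|f|\le e^{-Hp}|\Phi_{kp}|\le e^{-Hp}$ and $|f(z)|\le|P(m_pz)|$.

We claim that $|f(z)|\le e^{-M(1/|z|)}$ on $E$. For $|z|\ge1/m_p$ this follows from $M(m_p)\le Hp$, and for $|z|\le1/(em_{2kp})$ from \eqref{eqC}. In the remaining range, $|f(z)|\le e^{-2kH_1p}\le e^{-M(em_{2kp})}$ by \eqref{eqA}, and the claim follows. So $f\in X_E$, with null series and $\|f\|\le2$.

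By Chebyshev's theorem there is $w\in[\sigma/2,\sigma]$ with $|P(w)|\ge(\sigma/8)^p$. Let $x:=w/m_p$. From \eqref{eqPsi}, \eqref{eqB} and the choice of $k$ we get $|\Phi_{kp}(x)|\ge\exp(-h\ga x^{-1/\ga}s_{kp})\ge e^{-p}$, and hence $|f(x)|\ge(c_0\sigma)^p$. On the other hand, $M_{2p}\le m_{2p}^{2p}\le(Hm_p)^{2p}$, so for large $p$ the estimate \eqref{eqUnif} with index $2p$ gives
$$|f(x)|\le2N^{2p+1}M_{2p}x^{2p}\le2N(NH\sigma)^{2p}=2N(c_0\sigma/2)^p.$$
These two bounds are incompatible as soon as $2^p>2N$.
\end{proof}

We do not claim that thickness is necessary when \snq\ fails, and we leave open the description of the sets of propagation in that case. For Gevrey sequences, Examples~\ref{examSeq} and~\ref{examThick} turn the last two theorems into the following statement.

\begin{coro}
Let $M_p=p!^\alpha$, and let $(z_n)_{n\in\N}$ be points of some $T_0\ll S_\ga$ with $|z_n|=n^{-s}$, where $\alpha,s>0$. If $s\le\alpha$, every bounded holomorphic function in $S_\ga$ with $f\sim_\M\hat f$ on $\{z_n:n\in\N\}$ satisfies $f\sim_\M\hat f$ in $S_\ga$. If $s>\alpha$ and $\ga<\alpha$, this is false.
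\end{coro}

\end{document}
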